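# Freeness of String Diagrams with Brackets, by Evaluation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Reader and Di Giorgio that string diagrams with brackets form the free closed symmetric monoidal category on a signature. Every bracket is an internal hom, whatever the order of the strings inside it, and six equations describe how diagrams interact with evaluation. These equations define the interpretation functor, prove it sound, and force it to be unique. We also make explicit a convention about caps that the theorem needs.

## 1 Introduction

A graphical language can replace algebraic reasoning once its diagrams are known to form a free category. For symmetric monoidal categories this is due to Joyal and Street [2]. Reader and Di Giorgio [1] treat the closed case by adding bracket strings: the internal hom from $X$ to $Y$ is a pair of brackets around an upward string $X$ and a downward string $Y$. Their main result [1, Theorem 4.11] is the following.

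> The category $\mathscr C_\Sigma$ of diagrams over a closed monoidal signature $\Sigma$ is, up to equivalence, the free closed symmetric monoidal category on $\Sigma$.

Their proof derives more than a dozen auxiliary equations. It then passes through three subcategories, which successively remove the mirrored generators, sort the contents of brackets, and decompose each generator into units and counits. Soundness has to be checked on these decompositions, and two sample cases are shown.

We work in $\mathscr C_\Sigma$ throughout, and use the fact that a morphism into an internal hom is determined by its composite with evaluation. These composites are small. The cup, for example, is decomposed in [1] into six stages, three of which need further expansion, whereas its composite with evaluation is just two evaluations in a row. Six such formulas replace both normalisation and decomposition, and they reduce the soundness of each axiom to one line.

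We use no theorem of [1]. Since we write diagrams as terms, we must state two conventions that the pictures use: a string labelled by a word is a bundle of strings, and a cap may slide past pieces that it does not touch. Neither appears in the formal table of [1, Appendix A]. The second is used in the proof of [1, Theorem 2.8] as though it followed from the other rules. Our Appendix A shows that it does not, and that completeness fails without it. It must therefore be counted as part of the definition of $\mathscr C_\Sigma$.

**Synopsis.** Section 2 recalls the calculus, shows that it is closed, and proves the six evaluation equations. Section 3 illustrates their use. Section 4 deduces freeness, in both its 2-categorical and its strict form.

### 1.1 Related Work

The only earlier proof we know is that of [1]. The calculus and its evaluation and coevaluation diagrams come from there, as does the device of moving an entry past another piece by writing it as a cap and a crossing cup.

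Comparing maps into an internal hom through their transposes is a classical method [3, 4]. Our proof of closedness adapts Paré's observation that one triangle identity makes the other triangle composite idempotent, so that it is enough to prove that composite invertible [5, Exercise IV.1.4; 6]. The treatment of the cup is a Yoneda argument, and the uniqueness proof is the usual structural induction.

Other graphical languages for closed categories include bubbles and clasps [7], hierarchical diagrams [8], and the proof nets of Garner, Hirschowitz and Pardon [9]. We use no results about them.

## 2 String Diagrams with Brackets

Composition is written $f;g$, in diagrammatic order, and a word also denotes its identity.

### 2.1 Objects

Fix a set of *sorts*. A *letter* is a sort or a bracket $[P]$. Here $P$ is a *mixed word*: a finite list of letters $L$ (downstrings) and formal duals $L^*$ (upstrings). An *object* is a list of downstrings. We use $P,Q,R$ for mixed words, $U,\dots,Z$ for objects, and $I$ for the empty word.

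The word $P^*$ is obtained by reversing the list $P$ and the direction of each entry. Let $P^+$ be the list of downstrings of $P$, and put $P^-=(P^*)^+$. Thus $P$ is a shuffle of $(P^-)^*$ and $P^+$.

A *closed monoidal signature* $\Sigma$ consists of the sorts and a set of symbols $f\colon X\to Y$.

### 2.2 Morphisms

*Covariant terms* are built with $;$ and $\otimes$ from identities, symmetries $\sigma$, symbols of $\Sigma$, bracketed mixed terms $[t]$, and the generators below.

| Name | Generator |
|---|---|
| bubble cap | $b\colon I\to[I]$ |
| down entry | $\mathrm{in}_{X,P}\colon X[P]\to[XP]$ |
| up exit | $\mathrm{ex}_{P,Y,Q,R}\colon[P[Y^*Q]R]\to[PY^*[Q]R]$ |
| crossing cup | $\psi_{X,P}\colon X[X^*P]\to[P]$ |
| cap | $\cap_{P,Y,Q}\colon[PQ]\to[PY^*YQ]$ |
| cup | $\cup_{P,Y,Q}\colon[PY][Y^*Q]\to[PQ]$ |

Three more generators run in the opposite direction. The bubble cup reverses $b$. The down exit reverses $\mathrm{in}_{X,Y}$, for an object $Y$. The up entry reverses $\mathrm{ex}_{P,Y,Q,R}$ when $P^+=R^+=I$. Every generator also has a left–right mirror image, such as
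$$\bar\psi_{P,X}\colon[PX^*]X\to[P],\qquad \bar\cap_{P,Y,Q}\colon[PQ]\to[PYY^*Q].$$

*Mixed terms* are built with $;$ and $\otimes$ from symmetries of mixed words, covariant terms $f\colon X\to Y$, and their duals $f^*\colon Y^*\to X^*$. Keeping only the downward or only the upward part of a mixed term $t\colon P\to Q$ gives covariant terms
$$t^+\colon P^+\to Q^+,\qquad t^-=(t^*)^+\colon Q^-\to P^-.$$

### 2.3 Equations

The *structural laws* say that covariant and mixed terms form strict symmetric monoidal categories, that $(-)^*$ reverses $;$ and $\otimes$ and preserves identities and symmetries, and that $[-]$ is a functor. The *inverse laws* say that the three reversing generators are inverse to the generators they reverse. These include popping and merging of bubbles.

The other equations of [1, Appendix A], with their typing misprints corrected, are as follows. Here $f\colon X\to Y$ is covariant, and $s\colon P\to P'$ and $t\colon Q\to Q'$ are mixed.

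$$
\begin{aligned}
&\text{(C1)}&&\bar\psi_{P,X}=\sigma_{[PX^*],X};(X\otimes[\sigma_{P,X^*}]);\psi_{X,P}\\
&\text{(C2)}&&\bar\cap_{P,Y,Q}=\cap_{P,Y,Q};[P\otimes\sigma_{Y^*,Y}\otimes Q]\\
&\text{(N1)}&&(f\otimes[Y^*\otimes t]);\psi_{Y,Q'}=(X\otimes[f^*\otimes Q]);\psi_{X,Q};[t]\\
&\text{(N2)}&&[P\otimes t];\cap_{P,Y,Q'};[P\otimes f^*\otimes YQ']=\cap_{P,X,Q};[PX^*\otimes f\otimes t]\\
&\text{(N3)}&&\big((\psi_{X,PY};[s\otimes Y])\otimes[Y^*\otimes t]\big);\cup_{P',Y,Q'}=(X\otimes\cup_{X^*P,Y,Q});\psi_{X,PQ};[s\otimes t]\\
&\text{(Y1)}&&\mathrm{in}_{X,P}=(X\otimes\cap_{I,X,P});\psi_{X,XP}\\
&\text{(Y2)}&&\mathrm{ex}_{P,Y,Q,R}=\cap_{P,Y,[Y^*Q]R};[PY^*\otimes\psi_{Y,Q}\otimes R]\\
&\text{(Y3)}&&([Y]\otimes\cap_{I,Y,Q});\cup_{I,Y,YQ}=\cup_{Y,I,Q}\\
&\text{(Y4)}&&(b\otimes[Q]);\cup_{I,I,Q}=\mathrm{id}_{[Q]}
\end{aligned}
$$

The two drawing conventions are these.

**(B) Bundles.** We have $\psi_{I,P}=\mathrm{in}_{I,P}=\mathrm{id}$, and
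$$\psi_{XY,P}=(X\otimes\psi_{Y,X^*P});\psi_{X,P},\qquad \mathrm{in}_{XY,P}=(X\otimes\mathrm{in}_{Y,P});\mathrm{in}_{X,YP}.$$
In each case both sides are the same picture.

**(H) Heights.** A cap commutes with a crossing cup, cap or cup that it does not touch. Formally, in (N1)–(N3), with the other boxes identities, $s$ or $t$ may be a bare cap $RR'\to RZ^*ZR'$ or its mirror image. A bracket containing it is read as the corresponding cap generator. The two pictures differ only in the height of the cap.

**Definition 2.1.** The category $\mathscr C_\Sigma$ consists of the objects and the covariant terms, modulo the congruence for $;$, $\otimes$, $(-)^*$ and $[-]$ generated by all these equations and their mirror images.

The following *sliding rule* is immediate.

**(S)** Each of $\psi,\cap,\cup,\mathrm{in}$ and their mirror images commutes with any mixed term or cap acting on one of its mixed indices.

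For mixed terms, use (N1) for $\psi$; (N2), its mirror image and (C2) for $\cap$; (N3) with $X=I$ for $\cup$; and then (Y1) for $\mathrm{in}$. By (H) the same reasons apply to caps.

**Notation.** From now on we usually omit identities and symmetries outside brackets. A composite then lists the boxes of an ordinary symmetric monoidal string diagram, whose strings are joined according to their names. Distinct variables count as distinct names, even when they stand for the same word.

If some upstrings of $R$ form $X^*$, and deleting them leaves $P$, we write $\psi_X\colon X[R]\to[P]$ for the bracketed symmetry $[R]\to[X^*P]$ followed by $\psi_{X,P}$. By (C1), $\bar\psi_{P,X}$ is a case of this. By (N1), reordering $X$ or $R$ changes $\psi_X$ only by the corresponding symmetries. Hence (B) gives
$$\psi_Y;\psi_X=\psi_{XY}=\psi_X;\psi_Y.\tag{1}$$

The morphism $\beta_X=b;\mathrm{in}_{X,I}\colon X\to[X]$ is invertible by the inverse laws, and (B) gives
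$$\beta_Y;\mathrm{in}_{X,Y}=\beta_{XY}.\tag{2}$$
It is natural: for $f\colon X\to Y$, equations (Y1), (N1) and (N2) give
$$f;\beta_Y=b;\cap_{I,Y,I};[f^*\otimes Y];\psi_X=b;\cap_{I,X,I};[X^*\otimes f];\psi_X=\beta_X;[f].$$

**Definition 2.2.** The *evaluation* of a mixed word $P$ is
$$e_P=\psi_{P^-};\beta_{P^+}^{-1}\colon P^-[P]\to P^+.$$
The *transpose* of $g\colon W\to[P]$ is $g^\flat=(P^-\otimes g);e_P$. We drop the index of $e$ when the types determine it.

**Theorem 2.3.** *Transposition is a bijection $\mathscr C_\Sigma(W,[P])\to\mathscr C_\Sigma(P^-W,P^+)$. In particular $\mathscr C_\Sigma$ is closed, with internal hom $[X^*Y]$.*

*Proof.* Bracketed symmetries are invertible, so we may take $P=X^*Y$. For $h\colon XW\to Y$ put
$$\Lambda h=\beta_W;\cap_{I,X,W};[X^*\otimes h].$$
By (N1), (Y1), (2) and the naturality of $\beta$,
$$(\Lambda h)^\flat=\beta_W;\mathrm{in}_{X,W};[h];\beta_Y^{-1}=\beta_{XW};[h];\beta_Y^{-1}=h.$$
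So transposition is surjective. By (S), the naturality of $\beta$ and (Y2),
$$\Lambda(g^\flat)=g;\beta_{[P]};\cap_{I,X,[P]};[X^*\otimes e_P]=g;\beta_{[P]};\mathrm{ex}_{I,X,Y,I};[X^*\otimes\beta_Y^{-1}].$$
The last three factors are invertible, so $g^\flat$ determines $g$. ∎

**Theorem 2.4 (Evaluation equations).** *The following equations and their mirror images hold in $\mathscr C_\Sigma$.*

$$
\begin{aligned}
&\text{(E1)}& b;e_I&=\mathrm{id}_I\\
&\text{(E2)}& [t];e_Q&=t^-;e_P;t^+\qquad(t\colon P\to Q)\\
&\text{(E3)}& \psi_{X,P};e_P&=e_{X^*P}\\
&\text{(E4)}& \mathrm{in}_{X,P};e_{XP}&=X\otimes e_P\\
&\text{(E5)}& \cap_{P,Y,Q};e_{PY^*YQ}&=Y\otimes e_{PQ}\\
&\text{(E6)}& \cup_{P,Y,Q};e_{PQ}&=e_{PY};e_{Y^*Q}
\end{aligned}
$$

Each left side is a transpose. To illustrate the notation, the right side of (E6) is, in full,
$$(Q^-\otimes e_{PY}\otimes[Y^*Q]);(\sigma_{Q^-,P^+}\otimes Y[Y^*Q]);(P^+\otimes e_{Y^*Q}).$$

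*Proof.* Equation (E1) holds because $\beta_I=b$, and (E3) follows from (1). For (E2), induction on $t$ and the naturality of symmetries show that $t$ becomes $(t^-)^*\otimes t^+$ once the upstrings of its source and target are moved to the left. Now apply (N1) and the naturality of $\beta$.

By (S) and (E2), we may reorder each mixed index freely in the other three cases.

*(E4).* Take $P=VZ^*$, so that $\psi_Z$ is a mirrored crossing cup. By (Y1), (1) and (S),
$$\mathrm{in}_{X,P};\psi_Z=\cap_{I,X,P};\psi_Z;\psi_X=\psi_Z;\cap_{I,X,V};\psi_X=\psi_Z;\mathrm{in}_{X,V}.$$
Compose with $\beta_{XV}^{-1}$ and use (2).

*(E5).* If $P=I$, then (E3), (Y1) and (E4) give
$$\cap_{I,Y,Q};e=\cap_{I,Y,Q};\psi_Y;e_{YQ}=\mathrm{in}_{Y,Q};e_{YQ}=Y\otimes e_Q.$$
In general take $P=X^*U$ and $Q=VZ^*$. By (1), both evaluations begin with $\psi_X;\psi_Z$, which slides past the cap. So we may assume $P=U$ and $Q=V$. Then (S), (E4) and the first case give
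$$\mathrm{in}_{U,V};\cap_{U,Y,V};e=\cap_{I,Y,V};\mathrm{in}_{U,Y^*YV};e=UY\otimes e_V=Y\otimes(\mathrm{in}_{U,V};e_{UV}).$$
Cancel the invertible morphism $\mathrm{in}_{U,V}$.

*(E6).* A crossing cup on the left passes a cup by (N3), and a cap does so by (S). Hence, by (Y1), so does an entry:
$$\mathrm{in}_{U,PY};\cup_{UP,Y,Q}=\cup_{P,Y,Q};\mathrm{in}_{U,PQ}.\tag{3}$$
Take $P=X^*U$. By (E3) and (N3) we may assume $X=I$. Precomposing with the invertible morphism $\mathrm{in}_{U,Y}$, and using (3) and (E4), we may also assume $U=I$. Since $e_Y=\beta_Y^{-1}$, it remains by (E3) to show that
$$\varphi_Q:=\beta_Y;\cup_{I,Y,Q}\quad\text{equals}\quad\psi_{Y,Q}.$$

These agree after a cap. Indeed, by (Y3), (3), (Y4) and (Y1),
$$\cap_{I,Y,W};\varphi_{YW}=b;\mathrm{in}_{Y,I};\cup_{Y,I,W}=b;\cup_{I,I,W};\mathrm{in}_{Y,W}=\cap_{I,Y,W};\psi_{Y,YW}.\tag{4}$$
Now take $Q=Z^*V$ and $W=[Y^*Q]$. The identity of $W$ factors through such a cap:
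$$\mathrm{id}_W=\beta_W;\cap_{I,Y,W};\cap_{Y^*,Z,YW};[Y^*Z^*\otimes e_{Y^*Q}].$$
This follows from Theorem 2.3, because both sides have transpose $e_{Y^*Q}$ by (E2) and (E5). Compose the factorisation with $\varphi_Q$ and with $\psi_{Y,Q}$. Both slide past its last two factors by (S), and the results agree by (4).

*Mirror images.* By (Y1), (C1) and (C2), the mirrored entry $[I]X\to[X]$ is $\mathrm{in}_{X,I}$ up to a symmetry. So the mirrored definitions give the same $\beta_X$ and, by (C1), the same $e_P$. The mirror image of each argument above therefore proves the mirrored equation. ∎

## 3 Examples

To compare two diagrams that end in a bracket, we append an evaluation and push it upwards with Theorem 2.4.

**Example 3.1 (Moving a cap).** The right side of (E5) does not depend on where the cap is placed. By (E2), the morphisms $\cap_{P,Y,Q}$ and $\cap_{I,Y,PQ};[\sigma_{Y^*Y,P}\otimes Q]$ have the same transpose, so they are equal.

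**Example 3.2 (Internal composition).** The cup $\cup_{X^*,Y,Z}\colon[X^*Y][Y^*Z]\to[X^*Z]$ is associative. By (E6), both composites $[X^*Y][Y^*Z][Z^*W]\to[X^*W]$ have transpose $e_{X^*Y};e_{Y^*Z};e_{Z^*W}$.

## 4 Soundness and Completeness

Let $\mathscr D$ be a closed symmetric monoidal category, with internal hom $\multimap$. As coherence permits, we suppress its associators and unitors and the constraints of strong monoidal functors. A *closed functor* is a strong symmetric monoidal functor that preserves the universal property of evaluations.

An *interpretation* of $\Sigma$ in $\mathscr D$ assigns an object $FA$ to each sort. This is extended to words by tensor products and by
$$F[P]=FP^-\multimap FP^+.$$
The interpretation also assigns a morphism $Ff\colon FX\to FY$ to each symbol $f\colon X\to Y$. Write $\mathrm{ev}_P\colon FP^-\otimes F[P]\to FP^+$ for evaluation in $\mathscr D$.

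### 4.1 Soundness

**Lemma 4.1.** *Every interpretation extends to a closed functor $F\colon\mathscr C_\Sigma\to\mathscr D$ with $Fe_P=\mathrm{ev}_P$.*

*Proof.* Read (E1)–(E6) in $\mathscr D$, with $\mathrm{ev}$ in place of $e$. They prescribe the transposes of the images of $b$, $[t]$, $\psi$, $\mathrm{in}$, $\cap$ and $\cup$, and so define those images. The definition for $[t]$ is by recursion on the nesting of brackets in terms. Define the image of $\mathrm{ex}$ by (Y2), treat mirror images in the same way, and let $F$ preserve identities, symmetries, $;$ and $\otimes$. We omit $F$ from the calculations below.

*Inverse laws.* For an object $Y$, the map $\mathrm{ev}_Y\colon(I\multimap FY)\to FY$ is invertible. Hence $b$ and $\mathrm{in}_{X,Y}$ are invertible, by (E1) and (E4). Next, (Y2), (E2), (E5) and (E3) give
$$\mathrm{ex}_{P,Y,Q,R};(\mathrm{ev}_{PY^*[Q]R};\mathrm{ev}_Q)=\mathrm{ev}_{P[Y^*Q]R};\mathrm{ev}_{Y^*Q}.$$
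When $P^+=R^+=I$, uncurrying twice shows that each of these double evaluations exhibits its outer bracket as an internal hom from $P^-R^-YQ^-$ to $Q^+$. So $\mathrm{ex}$ is invertible in this case. Interpret the three reversing generators as the inverses.

*Structural laws.* A mixed term $t$ contributes only the pair $(Ft^-,Ft^+)$, a morphism of the symmetric monoidal category $\mathscr D^{\mathrm{op}}\times\mathscr D$. Duality exchanges the two components, and $[-]$ acts on the pair as the functor $\multimap$. Thus the structural laws hold, and equality of interpretations is a congruence.

*Remaining equations.* Equation (Y2) holds by definition. Each of the others has a bracket as its target, so it suffices to compare transposes. Applying (E1)–(E6) from the last factor to the first gives the same result on both sides:

| Equation | Transpose of either side |
|---|---|
| (C1) | $\mathrm{ev}_{PX^*}$ |
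| (C2) | $Y\otimes\mathrm{ev}_{PQ}$ |
| (N1) | $f;t^-;\mathrm{ev}_{Y^*Q};t^+$ |
| (N2) | $f\otimes(t^-;\mathrm{ev}_{PQ};t^+)$ |
| (N3) | $s^-;t^-;\mathrm{ev}_{X^*PY};\mathrm{ev}_{Y^*Q};s^+;t^+$ |
| (Y1) | $X\otimes\mathrm{ev}_P$ |
| (Y3) | $\mathrm{ev}_Y\otimes\mathrm{ev}_Q$ |
| (Y4) | $\mathrm{ev}_Q$ |
| (B) | $\mathrm{ev}_P$, $\ \mathrm{ev}_{Y^*X^*P}$ and $XY\otimes\mathrm{ev}_P$, respectively |
| (H) | $Z\otimes g^\flat$, where $g$ is the generator that the cap passes |

The mirrored equations have the mirrored calculations, so $F$ is well defined.

Finally, (E4) and (E1) give $\beta_X;\mathrm{ev}_X=\mathrm{id}$. Hence $Fe_P=\psi_{P^-};\mathrm{ev}_{P^+}=\mathrm{ev}_P$, by (E3) and (E2). In particular $F$ is closed. ∎

### 4.2 Freeness

Let $G\colon\mathscr C_\Sigma\to\mathscr D$ be a closed functor, equipped with an isomorphism $\theta_A\colon FA\to GA$ for each sort. Extend $\theta$ to words by tensor products, taking $\theta_{[P]}$ to be the unique morphism with
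$$(\theta_{P^-}\otimes\theta_{[P]});Ge_P=\mathrm{ev}_P;\theta_{P^+}.\tag{5}$$
It exists and is invertible because $Ge_P$, like $\mathrm{ev}_P$, exhibits an internal hom (Theorem 2.3). We say that $(G,\theta)$ *extends the interpretation* if $Ff;\theta_Y=\theta_X;Gf$ for each symbol $f\colon X\to Y$.

**Theorem 4.2.** *The category $\mathscr C_\Sigma$ is the free closed symmetric monoidal category on $\Sigma$, in the following sense. Every interpretation has the extension $(F,\mathrm{id})$. For every extension $(G,\theta)$, there is exactly one monoidal natural isomorphism $F\cong G$ with components $\theta_A$ at the sorts.*

*Proof.* Existence is Lemma 4.1. A monoidal natural isomorphism must satisfy (5), by naturality at $e_P$, so it can only be $\theta$. It remains to show that $\theta$ is natural.

Call a morphism *good* if its naturality square commutes. Identities, symmetries and symbols of $\Sigma$ are good, and so is each $e_P$, by (5). Good morphisms are closed under $;$, $\otimes$ and inverses. If $g\colon W\to[P]$ has a good transpose, then
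$$\big(\theta_{P^-}\otimes(Fg;\theta_{[P]})\big);Ge_P=F(g^\flat);\theta_{P^+}=\theta_{P^-W};G(g^\flat)=\big(\theta_{P^-}\otimes(\theta_W;Gg)\big);Ge_P.$$
So $g$ is good, by the universal property of $Ge_P$.

Theorem 2.4 now shows that $b,\psi,\mathrm{in},\cap,\cup$ and their mirror images are good, and that $[t]$ is good whenever $t^+$ and $t^-$ are. Up exits are then good by (Y2), and the remaining generators are inverses of good ones. By induction on terms, every morphism is good. ∎

The strict form of the statement follows formally. Let $\mathscr N\subseteq\mathscr C_\Sigma$ be the full subcategory on the *normalised* objects, those in which every bracket has the form $[X^*Y]$. It is closed under tensor products and internal homs.

**Corollary 4.3.** *There is a closed symmetric monoidal equivalence $N\colon\mathscr C_\Sigma\to\mathscr N$ with the following property. For every interpretation in a closed $\mathscr D$ with strict tensor product, exactly one functor $\mathscr N\to\mathscr D$ preserves all the structure strictly and sends each sort $A$ to $FA$ and each $Nf$, for $f\in\Sigma$, to $Ff$.*

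*Proof.* Apply the recursion (5) to the identity functor of $\mathscr C_\Sigma$, interpreting each sort as itself. This gives normalised objects $NX$ and isomorphisms $\mu_X\colon NX\to X$, which are identities when $X$ is normalised. Put $Ng=\mu_X;g;\mu_Y^{-1}$ for $g\colon X\to Y$. Then $N$ is a strict symmetric monoidal equivalence that fixes $\mathscr N$, and by (5) it sends each $e_P$ to the corresponding evaluation of $\mathscr N$.

Applying $F$ to the recursion for $\mu$ shows inductively that $F\mu_X=\mathrm{id}$. Hence $F|_{\mathscr N}$ has the required properties. If $G$ has them too, then $GN$ extends the interpretation with every $\theta_X$ an identity. Theorem 4.2 gives $GN=F$, so $G=F|_{\mathscr N}$. ∎

**Remark.** The pair $(\mathrm{id},\mu)$ extends the interpretation $f\mapsto Nf$ in $\mathscr C_\Sigma$, so the functor of this interpretation is faithful. Thus diagrams that agree under all interpretations are equal. In particular, admitting further sound local instances of the rules does not change $\mathscr C_\Sigma$.

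## 5 Conclusions

Once every bracket is known to be an internal hom, the order of its strings no longer matters, and each generator can be described by its transpose. The equations (E1)–(E6) are theorems in $\mathscr C_\Sigma$ and definitions in $\mathscr D$, and freeness follows from comparing these two roles.

## A The Convention on Heights

This appendix justifies including (H) in Definition 2.1. The proof of freeness does not use it.

**Proposition A.1.** *Take one sort $A$ and no symbols, and omit (H). Then none of the three commutations in (H) is derivable, although all are sound. The calculus remains incomplete if bundle laws are also imposed on caps and exits.*

*Proof.* Define an additive degree on objects by $|A|=1$ and $|[P]|=|P^+|-|P^-|$. By induction, covariant terms preserve degree, and mixed terms preserve $|P^+|$ and $|P^-|$.

Suppose each generator has an integer weight, shared with its mirror image. The weight of a term is the sum over all occurrences of generators, including those under brackets and duals. Each box occurs once on each side of each equation. So weight is an invariant as soon as the generators displayed in each equation balance.

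First give $\cap_{P,Y,Q}$ the weight $|P^-|\,|Y|\,|Q^-|$. Give up exits the weight required by (Y2), up entries its negative, and all other generators weight $0$. Equations (C2) and (N2) balance, and the caps in (Y1) and (Y3) have weight $0$, so this weight is invariant. Each of
$$\cap_{A^*,A,A^*};\psi_{A,A^*AA^*},\qquad \cap_{I,A,A^*};\cap_{A^*A,A,A^*},\qquad \cup_{A^*,I,A^*};\cap_{A^*,A,A^*}$$
has weight $1$, and has weight $0$ after its two factors are exchanged by (H). This proves the first claim.

For the second, give $\cup_{P,Y,Q}$ the weight $(|P^+|+|Y|)(|Q^+|-|Y|)$, and give all generators other than cups weight $0$. The two cups in (N3) have equal weight, those in (Y3) both have weight $|Y||Q^+|$, and the cup in (Y4) has weight $0$. The remaining equations and the extra bundle laws display no cups, so this weight is invariant too. Now $\cup_{A,I,A}$ has weight $1$, whereas $(\beta_A^{-1}\otimes\beta_A^{-1});\beta_{AA}$ has weight $0$. Yet under every interpretation both have transpose $\mathrm{ev}_A\otimes\mathrm{ev}_A$. ∎
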